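\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\PRW}{\mathrm{PRW}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\lv}{\mathrm{lv}}
\newcommand{\cyc}{\mathrm{cyc}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[Stability of the Binomial-Stirling-Eulerian Polynomials]
{Stability of the Binomial-Stirling-Eulerian Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

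\begin{abstract}
Ji and Lin proved that the binomial-Stirling-Eulerian polynomials
$\tilde A_n(x,y|\alpha)$ are $\gamma$-positive. We prove that their refinement by
descent tops and ascent tops, a polynomial in $2n$ variables, is stable for every
$\alpha>0$. We also show that
\begin{itemize}
\item in a larger family that counts permutations by excedances, cycles and fixed
points, stability and an accompanying interlacing property hold for all $n$ and
$\alpha$ exactly when the fixed-point weights lie in a certain half-disc;
\item $\tilde A_n(x,1|\alpha)$ and its $\gamma$-polynomial have simple negative
zeros, and the zeros of consecutive $\tilde A_n(x,1|\alpha)$ strictly interlace.
\end{itemize}
The insertion operator for these polynomials does not preserve stability. Our proof
therefore uses a different induction, driven by two commutator identities.
\end{abstract}

\maketitle

\section{Introduction}

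The binomial-Eulerian polynomials are the $h$-polynomials of the stellohedra.
Postnikov, Reiner and Williams~\cite{prw} interpreted them by descents and proved
that they are $\gamma$-positive; their name is due to Shareshian and
Wachs~\cite{sw}.

Let $\Sym_n$ be the symmetric group on $[n]=\{1,\dots,n\}$, and let $\Sym_n^0$ be
the set of linear arrangements of the letters $0,1,\dots,n$. We write $\PRW_{n+1}$
for the set of $\sigma\in\Sym_n^0$ in which the letters to the left of $0$ decrease.
Border $\sigma$ by $+\infty$ on both sides. A letter is then a \emph{peak} if both
of its neighbors are smaller, a \emph{valley} if both are larger, a \emph{double
ascent} if only the left one is smaller, and a \emph{double descent} if only the
right one is smaller. We use $\mathrm{des}$, $\mathrm{asc}$, $\mathrm{pk}$,
$\mathrm{da}$ and $\mathrm{dd}$ for the numbers of descents, ascents, peaks, double
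ascents and double descents, and we put
\[
\st(\sigma)=\mathrm{LRmin}(\sigma)+\mathrm{RLmin}(\sigma)-2,
\]
where $\mathrm{LRmin}$ and $\mathrm{RLmin}$ count left-to-right and right-to-left
minima. Ji and Lin~\cite{jl} defined the \emph{binomial-Stirling-Eulerian
polynomials}
\[
\tilde A_n(x,y|\alpha)=\sum_{\sigma\in\PRW_{n+1}}
x^{\mathrm{des}(\sigma)}y^{\mathrm{asc}(\sigma)}\alpha^{\st(\sigma)}.
\]
Their main result is the following refined form of $\gamma$-positivity.

\begin{thm}[Ji--Lin]\label{thm:JL}
If $u_1u_2=xy$ and $u_3+u_4=x+y$, then
\begin{equation}\label{eq:JL}
\tilde A_n(x,y|\alpha)=\sum_{\sigma\in\PRW_{n+1}}(u_1u_2)^{\mathrm{pk}(\sigma)}
u_3^{\mathrm{da}(\sigma)}u_4^{\mathrm{dd}(\sigma)}\alpha^{\st(\sigma)}.
\end{equation}
In particular, $\tilde A_n(x,y|\alpha)=\sum_k\tilde\gamma_{n,k}(\alpha)(xy)^k
(x+y)^{n-2k}$, where $\tilde\gamma_{n,k}(\alpha)\ge0$ for $\alpha>0$.
\end{thm}

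Xu and Zeng~\cite{xz1,xz2} added further parameters to this identity and connected
it with cycle statistics. Related $q$-analogues appear in~\cite{dwy,dlp}. For a
palindromic polynomial with nonnegative coefficients, real-rootedness is stronger
than $\gamma$-positivity, and at $\alpha=1$ it was proved in~\cite{hz}.

\begin{thm}[Haglund--Zhang]\label{thm:HZ}
The polynomial $\tilde A_n(x,1|1)$ has only real zeros.
\end{thm}

Br\"and\'en and Jochemko~\cite{bj} and Athanasiadis~\cite{ath} extended
Theorem~\ref{thm:HZ} by means of the Eulerian transformation, and Ma~\cite{ma}
recently treated a cycle-weighted version of that transformation. These results
concern one variable. We prove the stronger multivariate property.

\begin{defi}
Let $\HH=\{z\in\CC:\im z>0\}$. A polynomial is \emph{stable} if it does not vanish
when all of its variables lie in $\HH$.
\end{defi}

For $\sigma\in\Sym_n^0$, let $\mathrm{DT}(\sigma)$ be the set of \emph{descent
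tops}, the letters with a smaller right neighbor. Let $\mathrm{AT}(\sigma)$ be the
set of \emph{ascent tops}, the letters with a smaller left neighbor. Let
$\lv(\sigma)$ be the number of nonzero left-to-right minima that are valleys; up to
complementation, this statistic comes from~\cite{xz1}. Define
\[
B_n(\x,\y|\alpha,r)=\sum_{\sigma\in\Sym_n^0}\alpha^{\st(\sigma)}r^{\lv(\sigma)}
\prod_{i\in\mathrm{DT}(\sigma)}x_i\prod_{i\in\mathrm{AT}(\sigma)}y_i .
\]
We have $\lv(\sigma)=0$ exactly when $\sigma\in\PRW_{n+1}$. Thus
$\tilde A_n(\x,\y|\alpha):=B_n(\x,\y|\alpha,0)$ refines $\tilde A_n(x,y|\alpha)$,
and it records which of the four types each letter has. With $s_i=x_i+y_i$ and
$p_i=x_iy_i$,
\begin{align*}
\tilde A_1(\x,\y|\alpha)&=\alpha s_1,\\
\tilde A_2(\x,\y|\alpha)&=\alpha^2s_1s_2+\alpha p_2,\\
\tilde A_3(\x,\y|\alpha)&=\alpha^3s_1s_2s_3+\alpha^2(p_2s_3+s_1p_3)
+(\alpha+\alpha^2)s_2p_3.
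\end{align*}
At $r=1$ we obtain a refinement of the Stirling-Eulerian polynomials, the other
family studied in~\cite{jl}. Our main result is as follows.

\begin{thm}\label{thm:main}
For all $n\ge1$ and $\alpha>0$, the polynomial $\tilde A_n(\x,\y|\alpha)$ is stable.
More generally, for $r\ge0$, the polynomials $B_n(\x,\y|\alpha,r)$ are stable for
all $n\ge1$ and $\alpha>0$ if and only if $r\le1$.
\end{thm}

To our knowledge, the first assertion is new even for $\alpha=1$. We deduce it from
a result on cycles. For $a_i,b_i\ge0$, put
\begin{equation}\label{eq:P}
P_n=\sum_{\sigma\in\Sym_n}\alpha^{\cyc(\sigma)}\prod_{\sigma(i)>i}x_{\sigma(i)}
\prod_{\sigma(i)<i}y_i\prod_{\sigma(i)=i}(a_ix_i+b_iy_i),
\end{equation}
where $\cyc(\sigma)$ is the number of cycles. For $1\le j\le n$, form the same sum
on the ordered set $[n]\cup\{j+\frac12\}$, and let $Q_{n,j}$ be its coefficient of
$x_{j+1/2}\,y_{j+1/2}$. So $Q_{n,j}$ enumerates the permutations in which the new
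letter exceeds both of its neighbors in its cycle. Stability of $P_n+zQ_{n,j}$, with
$z$ a new variable, is the usual multivariate meaning of the statement that
$Q_{n,j}$ interlaces $P_n$. Let
\[
\Omega=\{(a,b)\in\RR^2:\ a+b\ge1,\ \ a^2+b^2\le a+b\}.
\]
This is a half-disc in the nonnegative quadrant. Its diameter joins $(1,0)$ to
$(0,1)$, and its arc passes through $(1,1)$.

\begin{thm}\label{thm:disc}\leavevmode
\begin{enumerate}
\item If $\alpha>0$ and $(a_i,b_i)\in\Omega$ for every $i$, then $P_n$ and
$P_n+zQ_{n,j}$ are stable for $1\le j\le n$.
\item Let $(a_i,b_i)=(a,b)$ for every $i$, with $a,b\ge0$. Then $P_n+zQ_{n,j}$ is
stable for all $\alpha>0$ and all $1\le j\le n$ if and only if $(a,b)\in\Omega$.
\item With the weights as in {\rm(2)}, fix $\alpha>0$. If $P_n$ is stable or zero
for every $n$, then $a+b\ge1-\frac1{2\alpha}$.
\end{enumerate}
\end{thm}

At the endpoints of the diameter, the stability of $P_n$ is due to Br\"and\'en,
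Haglund, Visontai and Wagner~\cite[Section~4.2]{bhvw}. Their argument works on the
whole diameter; see also Haglund and Visontai~\cite{hv} and Br\"and\'en, Leander and
Visontai~\cite{blv}. It rests on the fact that inserting the largest letter preserves
stability. The polynomial $\tilde A_n$ corresponds to the point $(1,1)$, where our
insertion operator does not have this property (Remark~\ref{rem:fail}).

For zeros in one variable we can treat the whole unit square, including the part
where stability fails.

\begin{thm}\label{thm:zeros}
Let $0<a_i,b_i\le1$ and $\alpha_i,\lambda_i,\rho_i>0$. In \eqref{eq:P}, give a cycle
with minimum $i$ the weight $\alpha_i$ in place of $\alpha$, set $x_i=\lambda_ix$ and
$y_i=\rho_i$, and call the result $R_n(x)$. Then $R_n$ has $n$ simple negative zeros,
and the zeros of $R_{n-1}$ strictly interlace them. If some $a_i$ or $b_i$ are
allowed to vanish, then $R_n$ is real-rooted or zero.
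\end{thm}

\textbf{Outline.} Section~\ref{sec:cons} draws consequences of these theorems.
Section~\ref{sec:label} expresses $P_n$ and $B_n$ by one differential operator and
reduces Theorem~\ref{thm:main} to Theorem~\ref{thm:disc}. Section~\ref{sec:stable}
proves stability on the half-disc, Section~\ref{sec:nec} proves the necessary
conditions, and Section~\ref{sec:zeros} proves Theorem~\ref{thm:zeros}.

\section{Consequences of the main theorems}\label{sec:cons}

We use two standard facts throughout.
\begin{itemize}
\item[(S1)] The class of polynomials that are stable or zero is closed under
differentiation, setting a variable equal to a real number, scaling a variable by a
positive number, identifying variables, and coefficientwise limits of bounded
degree~\cite[Section~2]{wag}.
\item[(S2)] If a real polynomial $c_0+c_1x+c_2y+c_3xy$ is stable, then
$c_1c_2\ge c_0c_3$~\cite[Theorem~5.6]{br}.
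\end{itemize}
We also use the identity $\tilde A_n(\x,\y|\alpha)=P_n$ for $a_i=b_i=1$, which is the
case $r=0$ of Lemma~\ref{lem:linear}.

The first consequence turns the expansion in Theorem~\ref{thm:JL} into a
factorization.

\begin{thm}\label{thm:factor}
Let $\alpha>0$ and $m=\lfloor n/2\rfloor$. There are distinct positive numbers
$c_1,\dots,c_m$, depending on $n$ and $\alpha$, such that the right side of
\eqref{eq:JL} equals
\[
\alpha^n(u_3+u_4)^{n-2m}\prod_{k=1}^m\bigl((u_3+u_4)^2+c_ku_1u_2\bigr).
\]
Hence $\sum_k\tilde\gamma_{n,k}(\alpha)v^k=\alpha^n\prod_{k=1}^m(1+c_kv)$, and the
sequence $\tilde\gamma_{n,k}(\alpha)/\binom mk$ is log-concave.
\end{thm}

\begin{proof}
The polynomial $\tilde A_n(x,1|\alpha)$ is palindromic with leading coefficient
$\alpha^n$. By Theorem~\ref{thm:zeros}, its zeros are simple and negative. They
therefore form $m$ pairs $\{\omega,1/\omega\}$ with $-1<\omega<0$, together with $-1$
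when $n$ is odd. Each pair contributes
$(x-\omega y)(x-y/\omega)=(x+y)^2+cxy$, where $c=-\omega-1/\omega-2>0$. Now apply
\eqref{eq:JL} and Newton's inequalities.
\end{proof}

The choice $a_i=b_i=t$, $x_i=x$, $y_i=y$ gives the $(\alpha,t)$-binomial-Eulerian
polynomials of Xu and Zeng~\cite{xz1}. The same argument shows that their
$\gamma$-polynomials have simple negative zeros for $\alpha>0$ and $0<t\le1$.

The next consequence needs the multivariate theorem.

\begin{thm}
Let $\alpha>0$, and choose $\sigma\in\PRW_{n+1}$ with probability proportional to
$\alpha^{\st(\sigma)}$. The indicators of the $2n$ events $i\in\mathrm{DT}(\sigma)$
and $i\in\mathrm{AT}(\sigma)$ are negatively associated: increasing functions of
disjoint sets of them have nonpositive covariance. In particular, if
$\mathrm{Pk}(\sigma)$ is the set of peaks and $S,T\subseteq[n]$ are disjoint, then
\[
\Pr\bigl(S\cup T\subseteq\mathrm{Pk}(\sigma)\bigr)\le
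\Pr\bigl(S\subseteq\mathrm{Pk}(\sigma)\bigr)\Pr\bigl(T\subseteq\mathrm{Pk}(\sigma)\bigr).
\]
\end{thm}

\begin{proof}
A probability measure on $\{0,1\}^N$ with a stable generating polynomial is
negatively associated~\cite[Theorem~4.9]{bbl}. Apply this with
Theorem~\ref{thm:main}, and note that $\mathrm{Pk}=\mathrm{DT}\cap\mathrm{AT}$.
\end{proof}

Finally, let $\mathcal A_\alpha:\RR[t]\to\RR[x]$ be the linear map with
$\mathcal A_\alpha(t^m)=\sum_{\sigma\in\Sym_m}
x^{\#\{i:\sigma(i)\ge i\}}\alpha^{\cyc(\sigma)}$.

\begin{thm}
Let $\alpha>0$ and $0\le\theta_1,\dots,\theta_n\le\alpha$. Then
$\mathcal A_\alpha\bigl(\prod_i(t+\theta_i)\bigr)$ is the specialization $x_i=x$,
$y_i=1$ of the stable polynomial $P_n$ with $(a_i,b_i)=(1,\theta_i/\alpha)$. In
particular, it is real-rooted.
\end{thm}

\begin{proof}
Under this specialization, a fixed point $i$ has total weight $\alpha x+\theta_i$.
Summing over the set $S$ of fixed points at which $\theta_i$ is chosen gives
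$\sum_S\mathcal A_\alpha(t^{n-|S|})\prod_{i\in S}\theta_i$. Since
$(1,\theta_i/\alpha)\in\Omega$, Theorem~\ref{thm:disc}(1) and (S1) apply.
\end{proof}

For $\alpha=1$, this real-rootedness is contained in Athanasiadis's
theorem~\cite{ath} on nonnegative combinations of the polynomials $t^{n-j}(1+t)^j$.
Ma~\cite{ma} showed that the cycle-weighted analogue of that theorem holds exactly
when the cycle weight is at least $1$.

\section{Grammatical labelings and a differential operator}\label{sec:label}

On polynomials in an auxiliary variable $w$, consider the operators
\[
D=\frac{d}{dw},\qquad E=wD,\qquad U=w^2D+\alpha w,
\]
and
\begin{equation}\label{eq:L}
\begin{split}
L(x,y;a,b)&=(w+x)(w+y)D+\alpha(w+ax+by)\\
&=U+x(E+\alpha a)+y(E+\alpha b)+xyD.
\end{split}
\end{equation}
Write $L_i=L(x_i,y_i;a_i,b_i)$ and $F_n=L_n\cdots L_1\,1$, and let $\ev$ denote
evaluation at $w=0$. The next two lemmas use grammatical labelings in the sense of
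Chen and Fu~\cite{cf}. For equal variables, they correspond to the continued fraction
and the connection formula in~\cite{xz1}.

\begin{lem}\label{lem:cyclic}
We have
\[
P_n=\ev L_n\cdots L_1\,1\qquad\text{and}\qquad
Q_{n,j}=\ev L_n\cdots L_{j+1}DL_j\cdots L_1\,1 .
\]
The first formula also holds for the cycle weights $\alpha_i$ of
Theorem~\ref{thm:zeros}, with $\alpha_i$ in place of $\alpha$ in $L_i$.
\end{lem}

\begin{proof}
Label the arc $i\to\sigma(i)$ by $w+x_{\sigma(i)}$ if $\sigma(i)>i$, by $w+y_i$ if
$\sigma(i)<i$, and by $w+a_ix_i+b_iy_i$ if $\sigma(i)=i$. The weight of $\sigma$ is
the product of its labels and its cycle weights. Inserting $n$ into an arc of
$\sigma\in\Sym_{n-1}$ replaces the label of that arc by $(w+x_n)(w+y_n)$. Every label
has derivative $1$, so summing over the arcs applies $(w+x_n)(w+y_n)D$ to the weight.
Adding $n$ as a fixed point multiplies the weight by $\alpha(w+a_nx_n+b_ny_n)$. Hence
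the total weight of $\Sym_n$ is $F_n$, and $F_n(0)=P_n$. Insertion does not change
the minimum of a cycle, which gives the last assertion. The formula for $Q_{n,j}$
holds because the coefficient of $xy$ in \eqref{eq:L} is $D$.
\end{proof}

\begin{lem}\label{lem:linear}
For $r\ge0$, the polynomial $B_n(\x,\y|\alpha,r)$ equals $P_n$ with cycle weight
$(1+r)\alpha$ and $a_i=b_i=1/(1+r)$.
\end{lem}

\begin{proof}
Label each gap between adjacent letters of $\sigma\in\Sym_n^0$ as follows:
\begin{itemize}
\item an ascent with top $k$ receives $w+y_k$;
\item a descent whose top $k$ is not a left-to-right minimum receives $w+x_k$;
\item a descent whose top $k$ is a left-to-right minimum receives $rw+x_k$.
\end{itemize}
The weight of $\sigma$ is $\alpha^{\st(\sigma)}r^{\lv(\sigma)}$ times the product of
the labels. For instance, $4\,2\,5\,0\,3\,1$ has weight
$\alpha^3r\,(rw+x_4)(w+y_5)(w+x_5)(w+y_3)(w+x_3)$.

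Inserting $n$ into a gap of $\sigma\in\Sym_{n-1}^0$ replaces its label by
$(w+y_n)(w+x_n)$ and leaves both sets of minima unchanged. A nonzero left-to-right
minimum is a valley exactly when it is not a descent top. So $\lv$ increases by one
for a gap of the third kind and is otherwise unchanged. The resulting factor, $r$ or
$1$, is the derivative of the label. Placing $n$ at the left end multiplies the
weight by $\alpha(rw+x_n)$, and placing it at the right end multiplies it by
$\alpha(w+y_n)$. The total weight is therefore transformed by
\[
(w+x_n)(w+y_n)D+\alpha\bigl((1+r)w+x_n+y_n\bigr).
\]
This is $L_n$ for the stated parameters. Now set $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:disc}]
For $0\le r\le1$, the point $(\frac1{1+r},\frac1{1+r})$ lies in $\Omega$, so $B_n$ is
stable. Conversely, if all $B_n$ are stable for a given $\alpha$, then
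Theorem~\ref{thm:disc}(3) gives $\frac2{1+r}\ge1-\frac1{2(1+r)\alpha}$, that is,
$r\le1+\frac1{2\alpha}$. Let $\alpha\to\infty$.
\end{proof}

\begin{remark}\label{rem:fail}
For $\alpha=a=b=x=y=1$ we have $L1=w+2$ and
\begin{equation}\label{eq:bad}
L^21=(w+1)^2+(w+2)^2,
\end{equation}
which has nonreal zeros. Thus $L$ does not preserve stability, and $F_n$ need not be
stable even though $F_n(0)$ is.
\end{remark}

\section{Stability on the half-disc}\label{sec:stable}

We prove Theorem~\ref{thm:disc}(1) by induction on the number of indices with
$a_i+b_i>1$, treating all $n$ at once. The following inequality allows us to move one
point $(a_i,b_i)$ off the diameter.

\subsection{An inequality in two variables}

For $(a,b)\in\Omega$ and $u,e,d\in\CC$, put
\begin{align*}
\Phi&=u+(e+1)x+ey+dxy, & \Lambda^-&=2e+1+d(x+y),\\
\Lambda&=u+(e+a)x+(e+b)y+dxy, & \Lambda^+&=u(x+y)+(2e+1)xy.
\end{align*}

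\begin{lem}\label{lem:local}
Suppose that $\im u\ge0\ge\im d$ and that $\Phi$ has no zero in $\HH^2$. Let
$x,y\in\HH$.
\begin{enumerate}
\item If $\im d<0$ or $d=e=0$, then $\Lambda\ne0$ and $\im(\Lambda^-/\Lambda)<0$.
\item If $\im u>0$ or $u=e=0$, then $\Lambda\ne0$ and $\im(\Lambda^+/\Lambda)>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) It suffices to show that $\Lambda^-\ne0$ and $\Lambda/\Lambda^-\in\HH$. If
$d=e=0$, then $\Lambda^-=1$ and $\Lambda=u+ax+by\in\HH$. Assume therefore that
$\im d<0$.

Put $k=e+\frac12$ and $[p,q]=\im(p\bar q)$. This bracket is real bilinear and
alternating, and $[u,1]\ge0$ and $[1,d]>0$. For $\varepsilon=\pm1$, define
\[
h_\varepsilon(Z)=\bigl[\,u+(k+\tfrac\varepsilon2)Z,\ k-\tfrac\varepsilon2+dZ\,\bigr].
\]
If $p+qt$ has no zero $t\in\HH$, then $[p,q]\ge0$. Applying this to $\Phi(Z,t)$ and
$\Phi(t,Z)$ shows that $h_{\pm}(Z)\ge0$ for $Z\in\HH$. By continuity the same holds
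for real $Z$, where it reads
\begin{equation}\label{eq:h}
h_\varepsilon(Z)=[u,k]-\tfrac\varepsilon2[u,1]+\bigl([u,d]-\varepsilon[k,1]\bigr)Z
+\bigl([k,d]+\tfrac\varepsilon2[1,d]\bigr)Z^2\ge0 .
\end{equation}
The coefficient of $Z^2$ in $h_-$ gives $[k,d]\ge\frac12[1,d]>0$. Hence $k/d\in\HH$,
and $\Lambda^-=d(x+y+2k/d)$ has no zero in $\overline\HH^2$.

We next show that $[\Lambda,\Lambda^-]\ge0$ for real $x$ and $y$. Put $\xi=2a-1$ and
$\eta=2b-1$. The condition $(a,b)\in\Omega$ becomes
\begin{equation}\label{eq:xieta}
\xi+\eta\ge0,\qquad \xi^2+\eta^2\le2 .
\end{equation}
Set
\[
X=\frac{x+y}2,\qquad Y=\frac{\xi x+\eta y}2,\qquad S=\frac{x^2+y^2}2 .
\]
Then $\Lambda=u+2Xk+Y+(2X^2-S)d$ and $\Lambda^-=2(k+Xd)$, so
\begin{equation}\label{eq:bracket}
\tfrac12[\Lambda,\Lambda^-]=[u,k]+X[u,d]-Y[k,1]+S[k,d]+XY[1,d].
\end{equation}

Case 1: $XY\le0$. Comparing \eqref{eq:h} and \eqref{eq:bracket} gives
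\[
\tfrac12[\Lambda,\Lambda^-]=\tfrac12h_+(X+Y)+\tfrac12h_-(X-Y)+(S-X^2-Y^2)[k,d].
\]
We have $X^2+Y^2=\frac12\bigl((X+\xi Y)x+(X+\eta Y)y\bigr)$. By the Cauchy--Schwarz
inequality and \eqref{eq:xieta},
\[
(X^2+Y^2)^2\le\frac S2\bigl(2X^2+2(\xi+\eta)XY+(\xi^2+\eta^2)Y^2\bigr)\le S(X^2+Y^2).
\]
Thus $X^2+Y^2\le S$, and all three terms are nonnegative.

Case 2: $XY>0$. Let $m=\max(|X|,|Y|)$. The Cauchy--Schwarz inequality and
\eqref{eq:xieta} give $m^2\le S$. Put $\pi_\pm=|X\pm Y|/(2m)$, and choose
$Z_\pm\in\{m,-m\}$ with $\pi_\pm Z_\pm=(X\pm Y)/2$. Then $\pi_++\pi_-=1$ and
$\pi_+-\pi_-=XY/m^2$. Comparing \eqref{eq:h} and \eqref{eq:bracket} now gives
\[
\tfrac12[\Lambda,\Lambda^-]=\pi_+h_+(Z_+)+\pi_-h_-(Z_-)+(S-m^2)[k,d]
+\frac{XY}{2m^2}[u,1]+\frac{XY}2[1,d].
\]
Again every term is nonnegative.

So $\im(\Lambda/\Lambda^-)\ge0$ on $\RR^2$. When one variable is fixed in
$\overline\HH$, the quotient $\Lambda/\Lambda^-$ is holomorphic in the other near
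$\overline\HH$, and it has a finite limit at infinity because $d\ne0$. The minimum
principle, applied first in $x$ and then in $y$, gives $\im(\Lambda/\Lambda^-)\ge0$
on $\HH^2$. The quotient is not constant, since $\Lambda$ has degree two and
$\Lambda^-$ has degree one. By the open mapping theorem the inequality is strict.

(2) Replace $(u,e,d)$ by $(-d,e,-u)$ and $(x,y)$ by $(-1/y,-1/x)$. The second
substitution is a bijection of $\HH^2$. The expressions $\Phi$, $\Lambda$ and
$\Lambda^-$ become $-\Phi/(xy)$, $-\Lambda/(xy)$ and $\Lambda^+/(xy)$. Part (1) then
gives $\Lambda\ne0$ and $\im(-\Lambda^+/\Lambda)<0$.
\end{proof}

\subsection{The induction}

Fix $\alpha>0$. The operators $D,E,U$ satisfy the familiar $\mathfrak{sl}_2$
relations
\[
DE-ED=D,\qquad EU-UE=U,\qquad DU-UD=2E+\alpha .
\]
For $L=L(x,y;a,b)$ they give
\begin{equation}\label{eq:comm}
\begin{split}
L^-&:=DL-LD=2E+\alpha+(x+y)D,\\
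L^+&:=LU-UL=(x+y)U+xy(2E+\alpha).
\end{split}
\end{equation}
We also have the boundary relations
\begin{equation}\label{eq:bdry}
D1=E1=0,\qquad \ev U=\ev E=0 .
\end{equation}

A \emph{step} is an operator $L(x,y;a,b)$ with specified $x,y\in\HH$ and
$(a,b)\in\Omega$. It is \emph{light} if $a+b=1$ and \emph{heavy} otherwise. A
\emph{word} is a sequence $W=(L_1,\dots,L_n)$ of steps, where $n\ge0$. For
$0\le j\le n$ and an operator $T$, put
\[
P(W)=\ev L_n\cdots L_1\,1,\qquad W_j[T]=\ev L_n\cdots L_{j+1}\,T\,L_j\cdots L_1\,1 .
\]

\begin{prop}\label{prop:words}
Every word $W$ of length $n$ satisfies
\begin{itemize}
\item[(a)] $P(W)\ne0$;
\item[(b)] $\im\bigl(W_j[D]/P(W)\bigr)<0$ for $1\le j\le n$;
\item[(c)] $\im\bigl(W_j[U]/P(W)\bigr)>0$ for $0\le j\le n-1$.
\end{itemize}
\end{prop}

\begin{proof}
The empty word has $P(W)=1$. Let $\ell\ge0$, and assume the proposition for all words,
of any length, with fewer than $\ell$ heavy steps. Let $W$ be a nonempty word with
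$\ell$ heavy steps. Write $W^i$ for $W$ with its $i$th step deleted, and put
\[
\mu_i=W^i_{i-1}[L_i^-],\qquad \nu_i=W^i_{i-1}[L_i^+].
\]
By \eqref{eq:comm}, $\mu_i=W_i[D]-W_{i-1}[D]$ and $\nu_i=W_{i-1}[U]-W_i[U]$. Together
with \eqref{eq:bdry}, this gives
\begin{equation}\label{eq:tele}
W_j[D]=\sum_{i\le j}\mu_i,\qquad W_j[U]=\sum_{i>j}\nu_i .
\end{equation}
We first prove (a) and the inequalities
\begin{equation}\label{eq:terms}
\im\frac{\mu_i}{P(W)}\le0\le\im\frac{\nu_i}{P(W)}\qquad(1\le i\le n).
\end{equation}

\emph{Heavy steps.} Suppose that $L_i$ is heavy. The induction hypothesis applies to
$V=W^i$, so we may define
\[
u=\frac{V_{i-1}[U]}{\alpha P(V)},\qquad e=\frac{V_{i-1}[E]}{\alpha P(V)},\qquad
d=\frac{V_{i-1}[D]}{\alpha P(V)} .
\]
If $i>1$ then $\im d<0$ by (b) for $V$, and if $i=1$ then $d=e=0$ by
\eqref{eq:bdry}. Likewise $\im u>0$ if $i<n$, and $u=e=0$ if $i=n$.

For any $x,y\in\HH$, replacing $L_i$ by the light step $L(x,y;1,0)$ produces a word
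$W'$ with $\ell-1$ heavy steps. By \eqref{eq:L}, $P(W')=\alpha P(V)\Phi(x,y)$. Hence
$\Phi$ has no zero in $\HH^2$, and both parts of Lemma~\ref{lem:local} apply. At
$(x,y,a,b)=(x_i,y_i,a_i,b_i)$, equations \eqref{eq:L} and \eqref{eq:comm} give
\[
P(W)=\alpha P(V)\Lambda,\qquad \mu_i=\alpha P(V)\Lambda^-,\qquad
\nu_i=\alpha P(V)\Lambda^+ .
\]
This proves (a) when $\ell\ge1$, and \eqref{eq:terms} for every heavy step.

\emph{Assertion {\rm(a)} for $\ell=0$.} This is the classical argument. Let $L$ be a
light step, and let $F$ be a polynomial with no zero in $\overline\HH$. For
$w\in\overline\HH$, the number
\[
\frac{LF}{(w+x)(w+y)F}=\frac{F'}{F}+\frac{\alpha b}{w+x}+\frac{\alpha a}{w+y}
\]
has negative imaginary part. So $LF$ has no zero in $\overline\HH$. Starting from
$F=1$, we obtain $P(W)\ne0$.

\emph{Light steps.} Suppose that $L_i$ is light, and let
$p(x,y)=W^i_{i-1}[L(x,y;a_i,b_i)]$. Assertion (a) is now known for all words with
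$\ell$ heavy steps, so $p$ has no zero in $\HH^2$. When $a+b=1$, equations
\eqref{eq:L} and \eqref{eq:comm} give
\[
L^-=\partial_xL+\partial_yL,\qquad L^+=x\,L|_{x=0}+y\,L|_{y=0}.
\]
Hence, at $(x,y)=(x_i,y_i)$,
\[
\frac{\mu_i}{P(W)}=\frac{\partial_xp}{p}+\frac{\partial_yp}{p},\qquad
\frac{\nu_i}{P(W)}=\frac{x\,p(0,y)}{p}+\frac{y\,p(x,0)}{p}.
\]
Fix $y=y_i$ and write $p=c_0+c_1x$, so that $\im(c_0\bar c_1)\ge0$. Then
$\partial_xp/p$ is $0$ or $(x+c_0/c_1)^{-1}$, and its imaginary part is nonpositive.
Also $x\,p(0,y)/p$ is $0$ or $(1/x+c_1/c_0)^{-1}$, and its imaginary part is
nonnegative. The same holds with $x$ and $y$ exchanged. This completes the proof of
\eqref{eq:terms}.

\emph{Strictness.} By \eqref{eq:tele} and \eqref{eq:terms}, assertions (b) and (c)
hold with weak inequalities, at every position $j$, for all words with at most $\ell$
heavy steps. Apply this to $W^1$ and $W^n$. By \eqref{eq:bdry},
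$\mu_1=\alpha P(W^1)$ and $\nu_n=\alpha x_ny_nP(W^n)$, and
\[
\frac{P(W)}{\mu_1}=\frac{W^1_0[U]}{\alpha P(W^1)}+a_1x_1+b_1y_1,\qquad
\frac{P(W)}{\nu_n}=\frac{W^n_{n-1}[D]}{\alpha P(W^n)}+\frac{a_n}{y_n}+\frac{b_n}{x_n}.
\]
The first number has positive imaginary part, and the second has negative imaginary
part. So \eqref{eq:terms} is strict for $\mu_1$ and for $\nu_n$. Now (b) and (c)
follow from \eqref{eq:tele}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disc}(1)]
Let $z$ and all $x_i,y_i$ lie in $\HH$. By Lemma~\ref{lem:cyclic} and
Proposition~\ref{prop:words}, $P_n\ne0$ and $\im(Q_{n,j}/P_n)<0$. Therefore
$P_n+zQ_{n,j}=zP_n\,(1/z+Q_{n,j}/P_n)\ne0$.
\end{proof}

\section{Sharpness of the half-disc}\label{sec:nec}

In this section $\alpha>0$ and $(a_i,b_i)=(a,b)$ with $a,b\ge0$. Both necessary
conditions come from one limiting inequality. Let
$(\alpha)_k=\alpha(\alpha+1)\cdots(\alpha+k-1)$ and
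\[
\Psi(\zeta)=\sum_{k\ge0}\frac{\zeta^k}{k!\,(\alpha)_k},\qquad
e(\zeta)=\frac{\zeta\Psi'(\zeta)}{\Psi(\zeta)} .
\]

\begin{lem}\label{lem:bessel}
Let $z\ne-1$ be real, and put $\tau=z/(1+z)$. Suppose that $P_n+zQ_{n,j}$, as a
polynomial in $\x$ and $\y$, is stable or zero for all $1\le j\le n$. Then
\begin{equation}\label{eq:test}
\bigl(e(\zeta)+\alpha a\bigr)\bigl(e(\zeta)+\alpha b\bigr)
+\tau^2+\alpha(a+b-1)\tau\ge\zeta
\end{equation}
for every real $\zeta$ with $\Psi(\zeta)\ne0$.
\end{lem}

\begin{proof}
Define a symmetric bilinear form by
$\langle w^k,w^l\rangle=\delta_{kl}\,k!/(\alpha)_k$. Then $\ev F=\langle1,F\rangle$,
the operator $E$ is self-adjoint, and $U$ and $D$ are adjoint to each other. Write
$L(x,y)=L(x,y;a,b)$. For real $c\ne0$, consider the operators
\begin{gather*}
U=L(0,0),\qquad D=\partial_x\partial_yL,\\
E+\alpha a+cD=\partial_xL|_{y=c},\qquad E+\alpha a+cU=cL(1/c,0).
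\end{gather*}
This collection is closed under adjoints. By Lemma~\ref{lem:cyclic} and (S1),
\begin{equation}\label{eq:pair}
\langle G,(1+zD)L(x,y)F\rangle
\end{equation}
is stable or zero in $x,y$ whenever $F$ and $G$ are obtained from $1$ by applying
operators in the collection. The same is then true after rescaling $F$ or $G$, and
after passing to limits of bounded degree.

Since $DE=(E+1)D$, the polynomial $D^s(E+\alpha a+scD)^mU^{s+l}1$ is a positive
multiple of $(E+\alpha a+s+scD)^mw^l$. Dividing the latter by $s^m$ and letting
$s\to\infty$, we obtain $(1+cD)^mw^l$. Replacing $c$ by $c/m$ and letting
$m\to\infty$, we obtain $(w+c)^l$. We may therefore take $F=(1+w/l)^l$ and
$G=(1+\zeta w/l)^l$ in \eqref{eq:pair}. Their coefficients of $w^k$ are bounded in
absolute value by $1/k!$ and $|\zeta|^k/k!$. By dominated convergence and (S1),
\eqref{eq:pair} is still stable or zero for $F=\exp(w)$ and $G=\exp(\zeta w)$.

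For this pair, $DF=F$ and
\[
\langle G,F\rangle=\Psi(\zeta),\qquad \langle G,UF\rangle=\zeta\Psi(\zeta),\qquad
\langle G,EF\rangle=\zeta\Psi'(\zeta).
\]
By \eqref{eq:comm}, $(1+zD)LF=(1+z)LF+zL^-F$. Dividing \eqref{eq:pair} by
$(1+z)\Psi(\zeta)$ and writing $e=e(\zeta)$, we find that
\[
\zeta+\tau(2e+\alpha)+(e+\alpha a+\tau)x+(e+\alpha b+\tau)y+xy
\]
is stable. Inequality \eqref{eq:test} is (S2) for this polynomial.
\end{proof}

We need two classical facts on Bessel functions~\cite[10.40.1 and 10.21.40]{dlmf}.
For fixed $\nu$ and $t\to+\infty$,
\[
I_\nu(t)=\frac{\exp(t)}{\sqrt{2\pi t}}\Bigl(1-\frac{4\nu^2-1}{8t}+O(t^{-2})\Bigr).
\]
The first positive zero $j_\nu$ of $J_\nu$ satisfies $j_\nu/\nu\to1$ as
$\nu\to\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:disc}(3)]
As $\zeta\to+\infty$,
\[
e(\zeta)=\sqrt\zeta\,\frac{I_\alpha(2\sqrt\zeta)}{I_{\alpha-1}(2\sqrt\zeta)}
=\sqrt\zeta-\frac\alpha2+\frac14+O(\zeta^{-1/2}).
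\]
So \eqref{eq:test} with $z=0$ gives
$\bigl(\alpha(a+b-1)+\frac12\bigr)\sqrt\zeta+O(1)\ge0$. Hence
$a+b\ge1-\frac1{2\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disc}(2)]
Sufficiency is part (1). Suppose that all $P_n+zQ_{n,j}$ are stable for every
$\alpha>0$. By (S1), Lemma~\ref{lem:bessel} applies to every real $z\ne-1$. So
\eqref{eq:test} holds for all real $\tau\ne1$, and by continuity for $\tau=1$ as
well. Setting $z=0$ and letting $\alpha\to\infty$ in part (3) gives $a+b\ge1$.

For $\zeta<0$ we have
$\Psi(\zeta)=\Gamma(\alpha)(-\zeta)^{(1-\alpha)/2}J_{\alpha-1}(2\sqrt{-\zeta})$. Thus
the largest negative zero of $\Psi$ is $\zeta_0=-j_{\alpha-1}^2/4$. The function $e$
is continuous on $(\zeta_0,0]$, vanishes at $0$, and tends to $-\infty$ at $\zeta_0$.
Choose $\zeta$ in this interval with $e(\zeta)=-\alpha(a+b)/2$, and take
$\tau=-\alpha(a+b-1)/2$. Then \eqref{eq:test} gives
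\[
(a-b)^2+(a+b-1)^2\le-\frac{4\zeta}{\alpha^2}<\frac{j_{\alpha-1}^2}{\alpha^2}.
\]
Letting $\alpha\to\infty$, we get $(a-b)^2+(a+b-1)^2\le1$. This is the inequality
$a^2+b^2\le a+b$.
\end{proof}

\section{Simple zeros and strict interlacing}\label{sec:zeros}

When $x_i<0<y_i$ and $(a_i,b_i)$ lies in the unit square, the operator $L_i$ does
preserve real-rootedness in $w$. We use this to follow the zeros of $F_n$ as $x$ runs
along the negative axis.

\begin{proof}[Proof of Theorem~\ref{thm:zeros}]
Let $F_n$ be as in Section~\ref{sec:label}, with cycle weights $\alpha_i$ and with
$x_i=\lambda_ix$, $y_i=\rho_i$. Then $R_n(x)=F_n|_{w=0}$. As a polynomial in $w$,
$F_n$ has degree $n$, and its leading coefficient $\prod_{i=1}^n(i-1+\alpha_i)$ does
not depend on $x$.

Fix $x<0$. Since $0<a_i,b_i\le1$, we have $x_i<a_ix_i+b_iy_i<y_i$. Hence there are
$\kappa_i,\kappa_i'>0$ such that, with $G_i=(w+x_i)(w+y_i)F_{i-1}$,
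\begin{equation}\label{eq:pf}
\frac{F_i}{G_i}=\frac{F_{i-1}'}{F_{i-1}}+\frac{\kappa_i}{w+x_i}
+\frac{\kappa_i'}{w+y_i}.
\end{equation}
If $F_{i-1}$ is real-rooted, the right side has only simple real poles, all with
positive residues. By induction, $F_i$ is real-rooted and its zeros weakly interlace
those of $G_i$.

We claim that $w=0$ is never a multiple zero of $F_i$, nor a common zero of $F_{i-1}$
and $F_i$. If $F_{i-1}(0)\ne0$, then the right side of \eqref{eq:pf} is regular at
$0$ with negative derivative, so $F_i$ vanishes there to order at most one. If
$F_{i-1}(0)=0$, this zero is simple by induction, and
$F_i(0)=x_iy_iF_{i-1}'(0)\ne0$. This proves the claim.

Let $\omega_1(x)\le\dots\le\omega_n(x)$ be the zeros of $F_n$. They are continuous in
$x\le0$. At $x=0$, the polynomial $F_n$ has nonnegative coefficients and constant
term $\prod_i\alpha_ib_i\rho_i>0$, so all $\omega_k(0)$ are negative. Next, $F_n$ is
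homogeneous of degree $n$ in $(w,\x,\y)$. Hence, as $x\to-\infty$, the polynomial
$x^{-n}F_n(xw)$ tends to the polynomial $F_n$ with $(x_i,y_i)=(\lambda_i,0)$. This
limit has nonnegative coefficients and constant term
$\prod_i\alpha_ia_i\lambda_i>0$, so its zeros are negative too. It follows that all
$\omega_k(x)$ are positive when $-x$ is large.

Thus each $\omega_k$ vanishes somewhere on $(-\infty,0)$, and by the claim no two of
them vanish at the same point. Since $R_n$ has degree $n$, it has $n$ simple negative
zeros, and each $\omega_k$ vanishes exactly once. Consequently the number $N_n(x)$ of
zeros of $R_n$ in $(x,0)$ equals the number of positive zeros of $F_n$. The
polynomial $G_n$ has $N_{n-1}(x)+1$ positive zeros and is interlaced by $F_n$, so
\[
N_{n-1}(x)\le N_n(x)\le N_{n-1}(x)+1\qquad(x<0).
\]
This says that the zeros of $R_{n-1}$ interlace those of $R_n$. By the claim the two
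polynomials have no common zero, so the interlacing is strict. The last assertion of
the theorem follows by taking limits.
\end{proof}

We end with two remarks on the limits of these results.

\begin{remark}
The letter-dependent weights $\alpha_i$ of Theorem~\ref{thm:zeros} cannot be allowed
in Theorem~\ref{thm:disc}(1). Suppose that $P_n$ with $a_i=b_i=1$ were stable for all
$n$ and all positive $\alpha_i$. Take $n=m+2$. For each $i\ge3$, differentiate in
$x_i$, put $y_i=\alpha_iv/m$, divide by $\alpha_i$, and let $\alpha_i\to\infty$. This
replaces $L_i$ by $1+vD/m$. Letting $m\to\infty$, we would conclude from (S1) that
$F_2(v)$ is stable, contrary to \eqref{eq:bad}.
\end{remark}

\begin{remark}
The characterizations in Theorems~\ref{thm:main} and~\ref{thm:disc}(2) concern all
$\alpha>0$ at once. For a single $\alpha$, we do not decide whether all $B_n$ are
stable when $1<r\le1+\frac1{2\alpha}$. We also do not determine where $P_n$ alone,
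without the interlacing by $Q_{n,j}$, is stable outside the disc $a^2+b^2\le a+b$.
\end{remark}

\end{document}
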